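\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\PGL}{\operatorname{PGL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the Brion--Kausz vanishing theorem]
{A short proof of the vanishing of top equivariant \\
Chern classes of regular embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Consider a complex variety $X$ which is regular under the action of a
connected affine algebraic group $G$, with open orbit $G/H$ and
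boundary divisor $D$. Brion and Kausz \cite{BK} proved that, in
rational equivariant cohomology,
$$
c_i^G(\Omega^1_X(\log D))=0
\quad
\text{for $i>\dim(X)-\rk(G)+\rk(H)$.}
$$
Their theorem supplies one step of Gieseker's degeneration approach to
the Newstead--Ramanan conjecture in higher rank.

This note gives a direct reason for the vanishing. A maximal torus $S$
of $G$ generates $\rk(G)-\rk(H)$ logarithmic vector fields which are
linearly independent at every point of $X$. Since $S$ is commutative,
these fields are $S$-invariant, so the top $S$-equivariant Chern
classes vanish. Rationally, the same then holds for $G$. The argument
needs only that $X$ is smooth and that $D$ has strict normal crossings.
It therefore applies also to embeddings with infinitely many orbits.

The proof in \cite{BK} goes orbit by orbit. It rests on the theorem of
Bifet, De Concini and Procesi \cite[Theorem 7]{BDP} that a rational
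equivariant cohomology class on a regular variety is determined by its
restrictions to the orbits. Each restriction is computed from an exact
sequence of Bien and Brion \cite{BB} and the weights of the isotropy
group. The ranks of the isotropy groups are then compared by induction
along chains of orbits, using Sumihiro's theorem and an \'etale
linearization. Our proof uses none of these three quoted results, and
it involves neither the boundary orbits nor an induction.

Two ideas are taken from earlier work. The first is to represent the
Chern classes by degeneracy loci of vector fields coming from
$\Lie(G)$. This is how Kiritchenko \cite[\S\S3--5]{Ki} obtained the
non-equivariant vanishing for regular compactifications under
reductive groups; see also \cite[\S2.3]{B2} and \cite[\S3]{Hu}. She
uses general elements of $\Lie(G)$, whose vector fields need not be
invariant. Our point is that general elements of $\Lie(S)$ already
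suffice. The second idea is that a torus which fixes a boundary point,
and acts trivially in the normal directions, also fixes a point off
the boundary. For one normal direction this occurs in the proof of
\cite[Proposition 3.2]{BK}. In Proposition \ref{boundary} we treat all
normal directions at once, by the classical argument that an isometry
fixing a tangent vector fixes the corresponding geodesic
(cf.\ \cite{Ko}).

\section{Notation and statement of the theorem}

Except in Remark \ref{fields}, varieties and algebraic groups are
defined over $\C$. Varieties need not be complete. We fix a connected
affine algebraic group $G$ and a maximal torus $S\subseteq G$. The
rank of an affine algebraic group is the dimension of its maximal tori.

\begin{definition}
For a $G$-variety $X$ put $H^*_G(X)=H^*(E_G\times^GX,\Q)$, where
$E_G\to B_G$ is a universal principal bundle. A $G$-linearized vector
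bundle $F$ on $X$ has the {\em equivariant Chern classes}
$$
c_i^G(F)=c_i(E_G\times^GF)\in H^{2i}_G(X).
$$
\end{definition}

The restriction map $H^*_G(X)\to H^*_S(X)$ sends $c_i^G(F)$ to
$c_i^S(F)$. It is injective, by the {\em splitting principle}
(cf.\ \cite[Chapter III, \S1]{Hs}). To recall why, take a Borel
subgroup $B\supseteq S$ and consider the fiber bundles
$$
E_G\times^SX\longrightarrow E_G\times^BX
\overset{\pi}{\longrightarrow}E_G\times^GX.
$$
The first has contractible fiber $B/S$. If $e$ is the Euler class of
the relative tangent bundle of $\pi$, then
$\pi_*(e\cdot\pi^*\alpha)=\chi(G/B)\,\alpha$ for every class $\alpha$,
and $\chi(G/B)\neq0$ is the order of the Weyl group.

\begin{definition}
A {\em normal crossing embedding} of $G/H$ is a smooth $G$-variety $X$
with an open orbit $\Omega\cong G/H$ such that $D=X\setminus\Omega$ is
a strict normal crossing divisor, possibly empty.
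\end{definition}

\begin{example}
Every regular $G$-variety in the sense of \cite{BDP} and \cite{BK} is
a normal crossing embedding. Regularity asks in addition that every
orbit closure be an intersection of components of $D$, and that every
isotropy group act with a dense orbit on the normal space to the
corresponding $G$-orbit. We shall not need these two conditions. They
fail, for instance, when $\PGL_2$ acts by left multiplication on the
projective space of $2\times2$ matrices. There $D$ is a smooth quadric
containing infinitely many orbits.
\end{example}

Let $X$ be a normal crossing embedding of dimension $n$. Around each
point $x\in X$ there are local coordinates $f_1,\dots,f_n$, vanishing
at $x$, in which $D=\{f_1\cdots f_m=0\}$ for some $m\geq0$. The vector
fields tangent to all components of $D$ are the sections of a
$G$-linearized vector bundle $T_X(-\log D)$, which has the local frame
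\begin{equation}
\label{frame}
f_1\frac{\partial}{\partial f_1},\dots,
f_m\frac{\partial}{\partial f_m},
\frac{\partial}{\partial f_{m+1}},\dots,
\frac{\partial}{\partial f_n}.
\end{equation}
Its dual is $\Omega^1_X(\log D)$.

For regular $X$, part (b) of the following theorem is
\cite[Theorem 2.4]{BK}.

\begin{theorem}
\label{main}
Let $X$ be a normal crossing embedding of $G/H$ with boundary $D$, and
put $r=\rk(G)-\rk(H)$.
\begin{enumerate}
\item[(a)]
The bundle $T_X(-\log D)$ has $r$ global $S$-invariant sections which
are linearly independent at every point of $X$.
\item[(b)]
We have $c_i^G(\Omega^1_X(\log D))=0$ for all $i>\dim(X)-r$.
\end{enumerate}
\end{theorem}

We record two consequences before turning to the proof. The first is
the case applied to moduli spaces in \cite{BK}.

\begin{corollary}
If $X$ is a normal crossing embedding of the $G\times G$-homogeneous
space $G$, then $c_i^{G\times G}(\Omega^1_X(\log D))=0$ for
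$i>\dim(G)-\rk(G)$.
\end{corollary}

\begin{proof}
The isotropy group of the identity is the diagonal, so $r=\rk(G)$.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{main}, the ordinary Chern classes
$c_i(\Omega^1_X(\log D))$ with $i>\dim(X)-r$ vanish in integral
cohomology.
\end{corollary}

\begin{proof}
Apply the Whitney formula to the trivial subbundle given by (a).
\end{proof}

\section{Proof of the theorem}

Each $\xi\in\Lie(S)$ generates a vector field $v_\xi$ on $X$. It
vanishes at a point $x$ exactly when $\xi\in\Lie(S_x)$, where $S_x$ is
the isotropy group of $x$ in $S$. As $S$ is connected, it preserves
each component of $D$, so $v_\xi$ is a section of $T_X(-\log D)$. As
$S$ is commutative, this section is $S$-invariant.

We begin with the open orbit.

\begin{proposition}
\label{open}
There is a subspace $\fa\subseteq\Lie(S)$ of dimension $r$ such that
$v_\xi$ has no zero in $\Omega$ for any $\xi\in\fa\setminus\{0\}$.
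\end{proposition}

\begin{proof}
By Chevalley's theorem \cite[Theorem 5.1]{Bo}, $H$ is the stabilizer
of a line in a finite-dimensional $G$-module $V$. Hence for
$y\in\Omega$ the group $S_y$ is the stabilizer in $S$ of a line
$\C w\subseteq V$. This stabilizer depends only on the set of
$S$-weights occurring in $w$, so there are only finitely many groups
$S_y$. The identity component of each is a torus in a conjugate of
$H$, and so has dimension at most $\rk(H)$. Thus the $\Lie(S_y)$ are
finitely many subspaces of codimension at least $r$ in $\Lie(S)$.
A general subspace $\fa$ of dimension $r$ meets each of them only in
$0$.
\end{proof}

As an ordinary vector field, $v_\xi$ may well acquire zeros on the
boundary. As a logarithmic vector field it cannot:

\begin{proposition}
\label{boundary}
Let $\xi\in\Lie(S)$. If the section $v_\xi$ of $T_X(-\log D)$ has a
zero in $X$, then it has a zero in $\Omega$.
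\end{proposition}

\begin{proof}
Let $x$ be a zero, so that the coefficients $a_1,\dots,a_n$ of $v_\xi$
in the frame \eqref{frame} lie in the maximal ideal $\m_x$. Then
$v_\xi$ vanishes at $x$ as an ordinary vector field, that is,
$\xi\in\Lie(S_x)$. Moreover,
$$
v_\xi(f_j)=a_jf_j\in\m_x^2\quad\text{for $j\leq m$,}
$$
so $\xi$ annihilates the covectors $d_xf_1,\dots,d_xf_m$ in the
$S_x$-module $\m_x/\m_x^2$ (compare \cite[Proposition 2.1.2]{B1}).
Let $S'$ be the identity component of the subgroup of $S_x$ fixing
each of these covectors. Then $S'$ is a torus and $\xi\in\Lie(S')$.
It suffices to find a fixed point of $S'$ in $\Omega$.

Choose a Riemannian metric on $X$, and a tangent vector $u$ at $x$
with $d_xf_j(u)=1$ for $j\leq m$. Average both over the maximal
compact subgroup $K$ of $S'$. This preserves the equations
$d_xf_j(u)=1$, because $K$ fixes these covectors. Let $\gamma(t)$ be
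the geodesic, defined for small real $t$, with $\gamma(0)=x$ and
$\gamma'(0)=u$. The group $K$ acts by isometries fixing $x$ and $u$,
so it fixes every point $\gamma(t)$. The same is then true of its
Zariski closure $S'$. Finally,
$$
f_j(\gamma(t))=t+O(t^2)\quad\text{for $j\leq m$,}
$$
so $\gamma(t)\in\Omega$ for small $t\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, the section $v_\xi$ of $T_X(-\log D)$
vanishes nowhere on $X$ for $\xi\in\fa\setminus\{0\}$. A basis of
$\fa$ therefore gives the sections required in (a).

These sections span an $S$-equivariantly trivial subbundle. The
quotient $Q$ has rank $\dim(X)-r$, so the Whitney formula gives
$$
c_i^S(\Omega^1_X(\log D))=(-1)^ic_i^S(Q)=0
\quad\text{for $i>\dim(X)-r$.}
$$
Since $H^*_G(X)\to H^*_S(X)$ is injective, (b) follows.
\end{proof}

\begin{remark}
\label{fields}
Brion and Kausz remark that their theorem has an analogue in the
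rational equivariant Chow ring over any algebraically closed field.
Our argument gives this analogue whenever the isotropy group scheme
$H$ is smooth. This condition is automatic in characteristic zero, and
it is implicit in their identification of the tangent space of $G/H$
with $\Lie(G)/\Lie(H)$. We make no claim without it.

The Whitney formula and the splitting principle hold as before. With
stabilizers taken scheme-theoretically, two steps need a different
justification. Both use that the fixed locus of a diagonalizable group
scheme $M$ acting on a smooth variety $Y$ is smooth, with tangent
spaces $(T_yY)^M$ \cite[Proposition A.8.10]{CGP}.

In Proposition \ref{open}, the identity component $S_y^0$ may be
non-reduced. The identity component $C$ of its centralizer in $G_y$ is
smooth. Being central in $C$, the group $S_y^0$ lies in a Cartan
subgroup of $C$, which is the product of a torus and a unipotent
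group. Being diagonalizable, it lies in that torus. So again
$\dim\Lie(S_y)\leq\rk(H)$.

In Proposition \ref{boundary}, complete reducibility provides an
$S'$-invariant vector $u$ with $d_xf_j(u)=1$ for $j\leq m$. The fixed
locus $X^{S'}$ is smooth and $u$ is tangent to it. Hence none of
$f_1,\dots,f_m$ vanishes identically on its component through $x$, and
this component meets $\Omega$.
\end{remark}

\end{document}
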